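\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\g{\mathfrak{g}}
\def\ham{{\cal H}_\Lambda}
\def\dd{{\rm d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\centerline{\Large \bf From partial sums to constants of motion}
\vskip 0.25cm
\centerline{\Large \bf for Lie--Hamilton systems}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A {\it Lie--Hamilton system} is a nonautonomous Hamiltonian system whose
Hamiltonian moves within a finite-dimensional Lie algebra of functions. A theorem
of Ballesteros, Cari\~nena, Herranz, de Lucas and Sard\'on turns each Casimir of
this Lie algebra into a family of functionally independent constants of motion in
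involution for several copies of the system. We give a short, self-contained proof.
Conservation and involution come from a single application of the chain rule, and
the exchange of two adjacent copies shows that none of the constants is a function
of the others. We also prove the independence of their differentials when
non-constancy is understood locally, and we show that this proviso cannot be dropped
for smooth systems. Smorodinsky--Winternitz systems serve as an illustration.
\end{abstract}

{\bf AMS:} 34A26 (primary) 70G45, 70H06 (secondary)

\section{Introduction}

Constants of motion are among the main tools in the geometric study of differential
equations. For {\it Lie systems} they have a special role: suitable constants of
motion for several copies of the system, its {\it diagonal prolongation}, determine
a {\it superposition rule}, which expresses the general solution through finitely
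many particular ones \cite{CGM07}. For {\it Lie--Hamilton systems} \cite{CLS13},
such constants can be found without integrating any equation.

As an example, take the Smorodinsky--Winternitz system
\begin{equation}\label{SW}
\frac{\dd q}{\dd t}=p,\qquad \frac{\dd p}{\dd t}=-\omega^2(t)q+\frac{b}{q^3},
\qquad q>0,
\end{equation}
with $b\in\mathbb{R}$ and $\omega^2(t)$ non-constant. Its Hamiltonian is
$h_3+\omega^2(t)h_1$, where
\begin{equation}\label{SWh}
h_1=\frac{q^2}{2},\qquad h_2=-\frac{qp}{2},\qquad
h_3=\frac12\left(p^2+\frac{b}{q^2}\right)
\end{equation}
span a copy of $\mathfrak{sl}(2,\mathbb{R})$. If each $h_\alpha$ in the Casimir
$h_1h_3-h_2^2$ is replaced by the sum of its values on $k$ solutions, the result
$F^{(k)}$ does not depend on $t$. The main theorem of
\cite[Theorem 26]{BCHLS13} states that this recipe works for every Lie--Hamilton
system, and that $F^{(2)},\ldots,F^{(m)}$ are in involution and functionally
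independent provided that they are non-constant.

The original proof adapts the coalgebra construction of Ballesteros and Ragnisco
\cite{BR98}. It rests on four lemmas on Poisson algebra morphisms, two of them
proved by induction on the degree, and on a proposition about prolongations. The
shortest alternatives known to us are geometric. Grabowski, Marmo and Michor
\cite{GMM99} obtain involution by pulling Casimirs back along a chain of Poisson
maps. Momentum map versions of the method for Lie systems, in which a Casimir is
pulled back by the momentum map of the prolonged system, appear in
\cite{LR22,FLRZ23,CHL25,CCHL25}. As for independence, it is inferred in
\cite{BR98,BCHLS13} from the fact that the $F^{(k)}$ involve different numbers of
copies, and the statement has been carried over to later works
\cite{BHLS15,BCFHL21}.

In this work we prove the theorem directly from the definitions. We evaluate one
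Poisson bracket at one point, and its vanishing gives conservation, involution and
the permuted constants simultaneously. No map has to be shown to be Poisson, and no
chain of maps or induction is needed. The ingredients of this calculation are
classical. Freezing the differential of a function of the momentum map goes back to
the theory of collective Hamiltonians \cite{GS80}, and closely related calculations
with partial sums occur for bending flows \cite{KM96,FM05}. Independence is then
obtained by exchanging two copies of the system, an argument that we have not found
in the literature.

The term ``functionally independent'' is not defined in \cite{BCHLS13}, and we treat
both of its usual meanings. That no $F^{(k)}$ is a function of the others is proved
under exactly the original hypotheses. Linear independence of the differentials is
proved on a dense open set for connected analytic systems, and on a non-empty open
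set for smooth systems whose $F^{(k)}$ are nowhere locally constant. For arbitrary
smooth systems this second reading of the theorem is false, as we show by an example.

The paper is organised as follows. Section 2 fixes the notation. The theorem is
proved in Section 3, and the differentials are studied in Section 4. Section 5
contains the examples, and Section 6 closes with some remarks.

\section{Preliminaries}

Manifolds and functions are real and smooth. Let $(N,\Lambda)$ be a Poisson manifold
with bracket $\{f,g\}_\Lambda=\Lambda(\dd f,\dd g)$.

\begin{definition}
A $t$-dependent vector field $X$ on $N$ is a {\it Lie--Hamilton system} with
{\it Lie--Hamiltonian structure} $(N,\Lambda,h)$ if $X_tg=\{g,h_t\}_\Lambda$ for
all $g\in C^\infty(N)$ and $t\in\mathbb{R}$, and the functions $h_t$ generate a
finite-dimensional Lie algebra $\ham$.
\end{definition}

We take $\g=\ham$, so that $[u,w]=\{u,w\}_\Lambda$. An element of $\g$ is thus both
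a function on $N$ and a linear function on $\g^*$. The differential of
$f\in C^\infty(\g^*)$ at $\theta\in\g^*$ is the element
$\dd f_\theta=\sum_\alpha(\partial f/\partial v_\alpha)(\theta)\,v_\alpha$ of $\g$,
where $v_1,\ldots,v_r$ is any basis of $\g$. We call $C\in C^\infty(\g^*)$ a
{\it Casimir function} if
\begin{equation}\label{Cas}
\langle\theta,[\dd C_\theta,w]\rangle=0,\qquad \forall\,\theta\in\g^*,\quad
\forall\, w\in\g .
\end{equation}
The symmetric algebra $S_\g$ consists of the polynomials on $\g^*$. For $C\in S_\g$,
the Leibniz rule shows that the left-hand side of (\ref{Cas}) is the value of
$\{C,w\}_{S_\g}$ at $\theta$. Hence, the Casimir elements of $S_\g$ are Casimir
functions.

Fix $m\geq2$ and put $[k]=\{1,\ldots,k\}$. Points of $N^m$ are written
$x=(x_{(1)},\ldots,x_{(m)})$, and $\dd_a$ denotes the differential with respect to
$x_{(a)}$. The Poisson bracket on $N^m$ and the {\it diagonal prolongation}
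$\widetilde X$ of $X$ are defined by
\begin{equation}\label{prod}
\{G,G'\}=\sum_{a=1}^m\Lambda_{x_{(a)}}(\dd_aG,\dd_aG'),\qquad
\widetilde X_tG=\sum_{a=1}^m\Lambda_{x_{(a)}}(\dd_aG,\dd h_t).
\end{equation}
A function $G\in C^\infty(N^m)$ is a {\it $t$-independent constant of motion} for
$\widetilde X$ if $\widetilde X_tG=0$ for every $t$.

\begin{definition}
For $A\subset[m]$, the {\it partial sum} $J_A:N^m\to\g^*$ is given by
\[
\langle J_A(x),v\rangle=\sum_{a\in A}v(x_{(a)}),\qquad v\in\g .
\]
For $f\in C^\infty(\g^*)$ we write $f_A=f\circ J_A$.
\end{definition}

In this notation, (\ref{prod}) says that $\widetilde X_tG=\{G,(h_t)_{[m]}\}$. Given
a Casimir function $C$, we set
\begin{equation}\label{Fk}
F^{(k)}=C_{[k]}
=C\left(\sum_{a=1}^kv_1(x_{(a)}),\ldots,\sum_{a=1}^kv_r(x_{(a)})\right).
\end{equation}
This is a symmetric function of $x_{(1)},\ldots,x_{(k)}$ alone. For $C\in S_\g$, it
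is the function $D^{(k)}(\Delta^{(k)}(C))$ of \cite{BCHLS13}. Indeed, the coproduct
$\Delta^{(k)}$ replaces each $v_\alpha$ by
$v_\alpha\otimes1\otimes\cdots\otimes1+\cdots+1\otimes\cdots\otimes1\otimes v_\alpha$,
and $D^{(k)}$ evaluates the $a$-th tensor factor at $x_{(a)}$.

\section{Constants of motion from partial sums}

The only calculation that we need is the following one.

\begin{lemma}\label{Key}
If $C$ is a Casimir function and $A\subset B\subset[m]$, then $\{C_A,f_B\}=0$ for
every $f\in C^\infty(\g^*)$.
\end{lemma}

\begin{proof}
Fix $x\in N^m$ and consider the elements $u=\dd C_{J_A(x)}$ and $w=\dd f_{J_B(x)}$
of $\g$, regarded as functions on $N$. By the chain rule, at $x$ we have
$\dd_aC_A=\dd u(x_{(a)})$ and $\dd_af_B=\dd w(x_{(a)})$ for $a\in A$, while
$\dd_aC_A=0$ for $a\notin A$. So, (\ref{prod}) and (\ref{Cas}) give
\[
\{C_A,f_B\}(x)=\sum_{a\in A}\{u,w\}_\Lambda(x_{(a)})
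=\langle J_A(x),[u,w]\rangle=0.\qedhere
\]
\end{proof}

We can now prove the theorem of \cite{BCHLS13}.

\begin{theorem}\label{Main}
Let $X$ be a Lie--Hamilton system with Lie--Hamiltonian structure $(N,\Lambda,h)$,
and let $C$ be a Casimir function of $\g=\ham$, for instance a Casimir element of
$S_\g$.\\
(i) The functions $F^{(2)},\ldots,F^{(m)}$ are $t$-independent constants of motion
for the diagonal prolongation $\widetilde X$ to $N^m$, and they are in involution.
If all of them are non-constant, then they are functionally independent: none of
them is a function of the others.\\
(ii) Let $S_{ij}$ exchange $x_{(i)}$ and $x_{(j)}$. The functions
$F^{(k)}_{ij}=S_{ij}(F^{(k)})$, with $1\le i<j\le m$ and $2\le k\le m$, are
$t$-independent constants of motion for $\widetilde X$.
\end{theorem}

\begin{proof}
Lemma \ref{Key} with $B=[m]$ and $f=h_t$ gives $\widetilde X_tC_A=0$ for every
$A\subset[m]$, and each $F^{(k)}$ or $F^{(k)}_{ij}$ is of the form $C_A$. The same
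lemma with $A=[l]$, $B=[k]$ and $f=C$ gives $\{F^{(l)},F^{(k)}\}=0$ for $l\le k$.

Suppose that $F^{(k)}$ is a function of the $F^{(l)}$ with $l\neq k$. If $k<m$, all
these $F^{(l)}$ are unchanged by exchanging $x_{(k)}$ and $x_{(k+1)}$, whence
\[
F^{(k)}(x_{(1)},\ldots,x_{(k-1)},x_{(k)})
=F^{(k)}(x_{(1)},\ldots,x_{(k-1)},x_{(k+1)}).
\]
If $k=m$, none of these $F^{(l)}$ involves $x_{(k)}$. In both cases $F^{(k)}$ does
not depend on $x_{(k)}$. Being symmetric, it depends on none of its variables, so it
is constant.
\end{proof}

Note that no regularity is required of the function relating $F^{(k)}$ to the
others, and that $C$ need not be a polynomial. Part (ii) is stated in
\cite{BCHLS13} for $j\le k$, in which case $F^{(k)}_{ij}=F^{(k)}$. The range
$j\le m$ also covers the functions $F^{(2)}_{13}$ and $F^{(2)}_{23}$ that are used
there to derive superposition rules.

\section{On the differentials of the constants of motion}

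Let us turn to the second meaning of independence, which concerns the open set
\[
W=\{x\in N^m\mid(\dd F^{(2)}\wedge\cdots\wedge\dd F^{(m)})(x)\neq0\}.
\]
The triangular structure pointed out in \cite{BR98,BCHLS13} is of use only at a point
where the diagonal terms $\dd_kF^{(k)}$ are all non-zero. Symmetry supplies such
points.

\begin{proposition}\label{Diff}
(i) If none of $F^{(2)},\ldots,F^{(m)}$ is constant on a non-empty open set, then
every point of a dense open subset of $N^m$ can be carried into $W$ by permuting its
components. In particular, $W$ meets $U^m$ for every non-empty open $U\subset N$.\\
(ii) If $N$ is a connected analytic manifold, $C$ and the elements of $\ham$ are
analytic, and $F^{(2)},\ldots,F^{(m)}$ are non-constant, then $W$ is dense in $N^m$.
\end{proposition}

\begin{proof}
(i) Every $C_A$ with $|A|\geq2$ is a permuted copy of some $F^{(k)}$. Hence, the set
where all these finitely many $\dd C_A$ are non-zero is open, dense and invariant
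under permutations. Take a point of this set. For $k=m,m-1,\ldots,2$ in turn, permute
its first $k$ components so that $\dd_kF^{(k)}\neq0$. This is possible because
$F^{(k)}$ is symmetric and $\dd F^{(k)}\neq0$, and it does not alter $\dd_lF^{(l)}$
for $l>k$. At the final point, $\dd_kF^{(k)}\neq0$ for all $k$ and $\dd_kF^{(l)}=0$
for $l<k$. The differentials are therefore linearly independent.

(ii) By the identity theorem for analytic functions, the hypothesis of (i) holds.
The analytic form $\dd F^{(2)}\wedge\cdots\wedge\dd F^{(m)}$ is then not identically
zero, so its zero set has empty interior.
\end{proof}

In both cases, the image of $(F^{(2)},\ldots,F^{(m)})$ contains a non-empty open
subset of $\mathbb{R}^{m-1}$. This also excludes every implicit relation
$\Phi(F^{(2)},\ldots,F^{(m)})=0$ in which the zero set of $\Phi$ has empty interior.

\section{Applications}

We first return to system (\ref{SW}). We then show that Proposition \ref{Diff}(ii)
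fails without analyticity, even under the hypothesis of part (i).

\subsection{Smorodinsky--Winternitz systems}

The functions (\ref{SWh}) satisfy $\{h_1,h_2\}=-h_1$, $\{h_1,h_3\}=-2h_2$ and
$\{h_2,h_3\}=-h_3$ for the canonical bracket. In the basis $v_\alpha=h_\alpha$, the
polynomial $C=v_1v_3-v_2^2$ is a Casimir function. Lagrange's identity turns
(\ref{Fk}) into
\[
F^{(k)}=\frac14\sum_{1\le i<j\le k}\left[(q_ip_j-q_jp_i)^2
+b\left(\frac{q_i^2}{q_j^2}+\frac{q_j^2}{q_i^2}\right)\right]+\frac{kb}{4}.
\]
For $k=2,3$, these are the constants of motion given in
\cite[Section 7.4]{BCHLS13}. The half-plane $q>0$ is connected and the $F^{(k)}$ with
$k\geq2$ are non-constant. Consequently, for every $m$, the functions
$F^{(2)},\ldots,F^{(m)}$ are constants of motion in involution whose differentials
are independent on a dense open set.

\subsection{Two smooth Abelian systems}

Let $N=\mathbb{R}^2$ with canonical coordinates $(q,p)$, and let $m=3$. Given
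linearly independent functions $v_1(q),\ldots,v_r(q)$, the Hamiltonian
$h_t=\sum_\alpha t^{\alpha-1}v_\alpha$ defines a Lie--Hamilton system with
$\ham=\langle v_1,\ldots,v_r\rangle$. This Lie algebra is Abelian, so every
polynomial is a Casimir element.

First, take non-zero functions $v_1,\ldots,v_4$ with pairwise disjoint compact
supports $K_1,\ldots,K_4$, together with $v_5=1$ and
\[
C=(3-v_5)v_1v_2+(v_5-2)v_3v_4 .
\]
As the sum of $k$ values of $v_5$ is $k$, we obtain the non-constant functions
\[
F^{(2)}=\sum_{a,c=1}^2v_1(q_a)v_2(q_c),\qquad
F^{(3)}=\sum_{a,c=1}^3v_3(q_a)v_4(q_c).
\]
On the support of $F^{(2)}$, the set $\{q_1,q_2,q_3\}$ meets both $K_1$ and $K_2$.
On that of $F^{(3)}$, it meets both $K_3$ and $K_4$. Three points cannot meet four
disjoint sets, so the two supports are disjoint. Thus $F^{(2)}F^{(3)}=0$ and
$W=\emptyset$. For smooth systems, mere non-constancy does not make the differentials
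independent at even one point.

Second, let $v_1(q)=e^{-1/q}$ for $q>0$ and $v_1(q)=0$ otherwise, and put
$v_2(q)=v_1(-q)$. Let $v_3$ be smooth and non-decreasing, with $v_3=0$ for $q\le0$
and $v_3=1$ for $q\geq1$, and take
\[
C=v_1+v_2(v_3-2).
\]
If $q_a>0$ for some $a\le k$, then
$\partial F^{(k)}/\partial q_a\geq v_1'(q_a)>0$. If $q_1,\ldots,q_k<0$, then
$\partial F^{(k)}/\partial q_1=2v_1'(-q_1)>0$. So, no $F^{(k)}$ is constant on a
non-empty open set. Nevertheless, on the open set where $q_1,q_2>1$ and $q_3<0$,
\[
F^{(2)}=F^{(3)}=v_1(q_1)+v_1(q_2).
\]
Hence $W$ is not dense, and the permutations in Proposition \ref{Diff}(i) cannot be
omitted.

\section{Conclusions and outlook}

The coalgebra theorem for Lie--Hamilton systems follows from two facts: a Casimir of
a partial sum commutes with every function of a larger partial sum, and the exchange
of the copies $k$ and $k+1$ can affect only $F^{(k)}$. The independence of the
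differentials needs in addition a local form of non-constancy, which is automatic for
connected analytic systems.

Our independence arguments use only that $F^{(k)}$ is a symmetric function of the
first $k$ copies. They therefore apply unchanged to such constants of motion for Lie
systems compatible with other geometric structures \cite{LR22,CCHL25}. They do not
cover the deformed coproducts of \cite{BCFHL21}, which break the permutation
symmetry, and it would be interesting to find an equally short argument in that case.

\end{document}
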